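\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,eucal,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\n}{\mathfrak{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Linear functions of Haar matrices]{A short proof of the normal
approximation for linear functions of Haar matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
\begin{center}{\sc Abstract}\end{center}
{\small E.~Meckes proved that if $M$ is a Haar orthogonal $n\times n$ matrix
and $\tr(AA^t)=n$, then $\tr(AM)$ lies within $\frac{2\sqrt3}{n-1}$ of the
standard normal law in total variation.  We give a short, self-contained proof,
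with the smaller constant $1+\sqrt3$.  It consists of differentiating along a
rotation of two columns of $M$ and then changing signs of rows.  No
exchangeable pair is constructed, and the only Haar integral whose value is
needed is $\E m_{11}^2=\frac1n$.  The same argument covers the unitary group.}
\end{quote}

\medskip

\section{Introduction}
Fix $n\ge2$ and a real $n\times n$ matrix $A$ with $\tr(AA^t)=n$.  Draw $M$
from Haar measure on the orthogonal group $\O_n$, and put $W=\tr(AM)$.  The main
theorem of Meckes \cite{Me08} bounds the total variation distance between $W$
and a standard normal variable $Z$ by $\frac{2\sqrt3}{n-1}$.  Fulman and
R\"ollin \cite{FR} found a second proof, which lowers $2\sqrt3$ to $2\sqrt2$.
This note gives a simpler proof than either, and its conclusion
(Theorem \ref{orth-main}) implies both of theirs:
\begin{equation}\label{mainst}
d_{TV}(W,Z)\le\frac{1+\sqrt3}{n-1}.
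\end{equation}

Two choices of $A$ were understood well before the general case.  If $A$ has
rank one, $W$ is a coordinate of a random point on a sphere; the normal limit
goes back to Borel \cite{Bo}, and the rate $1/n$ is due to Diaconis and
Freedman \cite{DF}.  If $A=I$, then $W=\tr(M)$, and Stein \cite{St95} and
Johansson \cite{Jo} showed that convergence is much faster.  A limit theorem
uniform in $A$, without a rate, was obtained by D'Aristotile, Diaconis and
Newman \cite{DDN}.

The proofs in \cite{Me08} and \cite{FR} both have two stages.  The first leads
to the identity
\begin{equation}\label{known}
(n-1)\,\E\big[f'(W)-Wf(W)\big]=\E\big[\big(\tr((AM)^2)-1\big)f'(W)\big],
\end{equation}
which is implicit in \cite{Me08} and stated as a lemma in \cite{FR}.  Meckes
reaches it through a limit of exchangeable pairs, built with a second Haar
matrix whose fourth-order moments must be computed.  Fulman and R\"ollin use
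exchangeable pairs built from the heat kernel.  One can also obtain it from the
fact that $W$ is an eigenfunction of the Laplacian; see \cite{Me09,Le,GM} for
general results of this kind.  The second stage, which these general results
leave to be done, is to estimate $\tr((AM)^2)-1$.  Both papers compute its
variance, \cite{Me08} from the formulae for fourth-order Haar integrals and
\cite{FR} from zonal polynomials and characters of $S_4$.

Here the first stage is a single first derivative of a Haar expectation.
This is the familiar device behind Schwinger--Dyson equations (see, for
instance, \cite[Section 4]{CeMi}), used so that neither a Laplacian nor a
Taylor remainder appears.  The main point of the note is that the variance
computation in the second stage can be dropped.  Once $A$ is diagonal,
$\tr((AM)^2)$ splits into two sums.  One is nonnegative, so its mean is all that
needs to be known about it.  The terms of the other are orthogonal by sign
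symmetry, and are small because the rows of $M$ are unit vectors.

Section \ref{abs} proves the one fact from Stein's method that is used, and
Section \ref{orth} proves \eqref{mainst}.  Section \ref{unit} repeats the
argument on the unitary group $\U_n$ and recovers the unitary results of
\cite{Me08}, again with a smaller constant.  For other approaches to the unitary
case, see \cite{CM} and \cite{KMS}.

\medskip

{\bf Notation and Conventions.}
For real random variables $X$ and $Y$,
$$d_{TV}(X,Y)=\sup_B\big|\P(X\in B)-\P(Y\in B)\big|
=\sup_h\big|\E h(X)-\E h(Y)\big|,$$
where $B$ ranges over Borel sets and $h$ over continuous functions from $\R$ to
$[0,1]$.  We write $\n(\mu,\sigma^2)$ for the normal law, and $Z\sim\n(0,1)$
throughout.  The entries of $M$ are $m_{ij}$ and its columns are $c_j$.  Haar
measure is invariant under left and right translation.  In particular, permuting
rows or columns of $M$, or multiplying one of them by a scalar of modulus one,
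does not change the law of $M$.  As each row is a unit vector, it follows that
$\E|m_{ij}|^2=\frac1n$.

\section{An abstract normal approximation theorem}\label{abs}
The following is a form of the standard total variation bound in terms of a
Stein kernel (compare \cite{CPU}), proved by solving Stein's equation
\cite{St86}.  We bound the derivative of the solution by the oscillation of the
test function, which saves the factor $2$ that appears in \cite{Me08,FR}.  No
novelty is claimed for this section.

\begin{thm}\label{abstract}
Let $W$ and $R$ be bounded random variables such that
$$\E\big[f'(W)-Wf(W)\big]=\E\big[Rf'(W)\big]$$
for every $f\in C^1(\R)$.  Then $d_{TV}(W,Z)\le\E|R|$.
\end{thm}

\begin{proof}
Let $h:\R\to[0,1]$ be continuous, put $g=h-\E h(Z)$, and define
$$f(x)=e^{x^2/2}\int_{-\infty}^xg(t)e^{-t^2/2}dt
=-e^{x^2/2}\int_x^\infty g(t)e^{-t^2/2}dt.$$
Then $f\in C^1(\R)$ and $f'(x)-xf(x)=g(x)$, so
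$\E h(W)-\E h(Z)=\E[Rf'(W)]$.  It suffices to show that $|f'|\le1$.

The values of $g$ lie in an interval $J$ of length one which contains $0$.
The second formula for $f$ when $x\ge0$, and the first when $x<0$, give
$$-xf(x)=\int_0^\infty g(x\pm s)\,|x|e^{-|x|s-s^2/2}\,ds,$$
with the sign $+$ and $-$ respectively.  The weight multiplying $g$ is
nonnegative and has integral at most $1$, so $-xf(x)\in J$.  Hence
$f'(x)=g(x)-(-xf(x))$ is a difference of two points of $J$.
\end{proof}

\section{The Orthogonal Group}\label{orth}

\begin{thm}\label{orth-main}
Suppose that $n\ge2$, that $M$ is Haar distributed on $\O_n$, and that $A$ is a
real $n\times n$ matrix with $\tr(AA^t)=n$.  Then $W=\tr(AM)$ satisfies
$$d_{TV}(W,Z)\le\frac{1+\sqrt3}{n-1}.$$
\end{thm}

\begin{proof}
As in \cite{Me08}, we begin with a singular value decomposition $A=U\Sigma V$.
Since $W=\tr(\Sigma VMU)$ and $VMU$ is Haar distributed, we may take
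$A=\diag(a_1,\ldots,a_n)$.  Thus $W=\sum_ia_im_{ii}$ and $\sum_ia_i^2=n$.

Fix $f\in C^1(\R)$ and $i\ne j$, and rotate two columns of $M$:
$$c_i\mapsto c_i\cos t+c_j\sin t,\qquad c_j\mapsto c_j\cos t-c_i\sin t.$$
At $t=0$, the derivative of $m_{ij}$ is $-m_{ii}$ and that of $W$ is
$a_im_{ij}-a_jm_{ji}$.  The rotation preserves Haar measure, so
$\E[m_{ij}f(W)]$ does not depend on $t$.  Differentiating under the expectation,
which is allowed by compactness, gives
$$\E\big[m_{ii}f(W)\big]=\E\big[(a_im_{ij}^2-a_jm_{ij}m_{ji})f'(W)\big].$$
Multiply by $a_i$ and sum over all ordered pairs $i\ne j$.  Because
$\sum_{j\ne i}m_{ij}^2=1-m_{ii}^2$, the result is
\begin{equation}\label{ibp}
(n-1)\,\E\big[Wf(W)\big]=\E\big[(n-D-S)f'(W)\big],
\end{equation}
where
$$D=\sum_ia_i^2m_{ii}^2,\qquad S=2\sum_{i<j}a_ia_jm_{ij}m_{ji}.$$
Theorem \ref{abstract} therefore applies with $R=\frac{D+S-1}{n-1}$.  Since
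$D\ge0$ and $\E D=1$,
\begin{equation}\label{split}
(n-1)\,d_{TV}(W,Z)\le\E|D+S-1|\le1+\sqrt{\E(S-1)^2}.
\end{equation}

Changing the sign of a row of $M$ negates $m_{ij}m_{ji}$ if the index of the row
is $i$ or $j$, and fixes it otherwise.  Of two distinct pairs $\{i,j\}$, each
contains an index which the other lacks.  So the terms of $S$ have mean zero and
are pairwise orthogonal.  By permutation invariance, $\E[m_{ij}^2m_{ji}^2]$
equals $r=\E[m_{11}^2m_{22}^2]$ for $i\ne j$, and
\begin{equation}\label{r}
(n-1)r=\E\big[m_{11}^2(m_{22}^2+\cdots+m_{2n}^2)\big]\le\E m_{11}^2=\frac1n.
\end{equation}
Finally, $\sum_ia_i^4\ge n$ by the Cauchy--Schwarz inequality, and so
\begin{equation}\label{S}
\E S^2=4r\sum_{i<j}a_i^2a_j^2=2r\Big(n^2-\sum_ia_i^4\Big)\le2rn(n-1)\le2.
\end{equation}
Thus $\E(S-1)^2=\E S^2+1\le3$, and \eqref{split} gives the theorem.
\end{proof}

\medskip

Note that $D+S=\tr((AM)^2)$, so \eqref{ibp} is the identity \eqref{known}.  It
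has two further consequences, neither of which is needed for the theorem.

\medskip

{\bf Remark 1.}  The order $1/n$ cannot be improved.  This is known from
\cite{DF}, and can also be read off from \eqref{ibp}.  Take
$A=\diag(\sqrt n,0,\ldots,0)$, so that $D=W^2$ and $S=0$, and take
$f(x)=xe^{-x^2/2}$.  The function $g(x)=f'(x)-xf(x)=(1-2x^2)e^{-x^2/2}$
satisfies $|g|\le2$ and $\E g(Z)=0$.  Hence
$$4(n-1)\,d_{TV}(W,Z)\ge(n-1)\big|\E g(W)\big|
=\E\big[(1-W^2)^2e^{-W^2/2}\big].$$
By Theorem \ref{orth-main}, the right side tends to
$\E[(1-Z^2)^2e^{-Z^2/2}]>0$.

\medskip

{\bf Remark 2.}  A few more lines reduce the constant to $\sqrt2$.  Let
$q=\E[m_{11}^2m_{12}^2]$, which equals $\E[m_{11}^2m_{21}^2]$ because $M^t$ is
Haar distributed.  Rotating the first two columns in $\E[m_{11}^3m_{12}]$ gives
$\E m_{11}^4=3q$.  Multiplying $m_{11}^2$ by the squared length of the first
row, and then of the second, gives
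$$3q+(n-1)q=\frac1n=q+(n-1)r,$$
so $q\le r$.  Sign changes show that $\E[DS]=0$.  With $s=\sum_ia_i^4\ge n$, it
follows that
$$\E(D+S)^2=3qs+3r(n^2-s)\le3qn+3r(n^2-n)=3.$$
Thus $\E(D+S-1)^2\le2$, which is the variance bound of \cite{FR}, and the first
inequality in \eqref{split} yields $d_{TV}(W,Z)\le\frac{\sqrt2}{n-1}$.

\section{The Unitary Group}\label{unit}
In the complex case, each pair of columns is rotated in two ways instead of one.

\begin{thm}\label{unit-main}
Suppose that $n\ge2$, that $M$ is Haar distributed on $\U_n$, and that $A$ is a
complex $n\times n$ matrix with $\tr(AA^*)=n$.  For $\theta\in\R$, put
$W_\theta=\Re\big(e^{-i\theta}\tr(AM)\big)$.  Then
$$d_{TV}\Big(W_\theta,\n\big(0,\tfrac12\big)\Big)\le\frac{1+\sqrt2}{n-1}.$$
\end{thm}

The bound in \cite{Me08} is $c/n$, with $c$ asymptotic to $2\sqrt2$ and $c=4$
allowed for $n\ge8$.  The bound above is less than $4/n$ for $n\ge3$, and less
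than $2\sqrt2/n$ for $n\ge7$.

\begin{proof}
A singular value decomposition of $e^{-i\theta}A$ reduces the problem to
comparing $X=\sqrt2\sum_ja_j\Re m_{jj}$ with $Z$, where the $a_j$ are real and
$\sum_ja_j^2=n$.

Fix $f\in C^1(\R)$, $j\ne k$ and $\omega\in\{1,i\}$.  The map
$$c_j\mapsto c_j\cos t+\omega c_k\sin t,\qquad
c_k\mapsto c_k\cos t-\overline\omega c_j\sin t$$
is right multiplication by a unitary matrix.  At $t=0$, the derivative of
$\Re(\omega m_{jk})$ is $-\Re m_{jj}$ and that of $X$ is $\sqrt2\Re(\omega z)$,
where $z=a_jm_{jk}-a_k\overline m_{kj}$.  Differentiating
$\E[\Re(\omega m_{jk})f(X)]$ gives
$$\E\big[\Re(m_{jj})f(X)\big]
=\sqrt2\,\E\big[\Re(\omega m_{jk})\Re(\omega z)f'(X)\big].$$
Add the equations for the two values of $\omega$, using
$\Re(w)\Re(z)+\Re(iw)\Re(iz)=\Re(w\overline z)$, and divide by $\sqrt2$:
$$\E\big[\sqrt2\Re(m_{jj})f(X)\big]
=\E\big[\big(a_j|m_{jk}|^2-a_k\Re(m_{jk}m_{kj})\big)f'(X)\big].$$
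Multiplying by $a_j$ and summing over ordered pairs $j\ne k$ shows that
\eqref{ibp} holds with $X$ in place of $W$ and
$$D=\sum_ja_j^2|m_{jj}|^2,\qquad S=2\sum_{j<k}a_ja_k\Re(m_{jk}m_{kj}).$$
Again $D\ge0$ and $\E D=1$, so \eqref{split} holds for $X$.

The same sign changes show that the terms of $S$ are centered and orthogonal,
and the argument for \eqref{r} shows that $r=\E|m_{11}m_{22}|^2$ is at most
$\frac1{n(n-1)}$.  Multiplying row $j$ by $i$ shows that the real and imaginary
parts of $m_{jk}m_{kj}$ have the same second moment, namely $r/2$.  The bound in
\eqref{S} is therefore halved, giving $\E S^2\le1$.  Hence $\E(S-1)^2\le2$, and
\eqref{split} completes the proof.
\end{proof}

\begin{cor}
For each $n$, let $M_n$ be Haar distributed on $\U_n$ and let
$\tr(A_nA_n^*)=n$.  Then $\tr(A_nM_n)$ converges in distribution to a standard
complex normal variable.
\end{cor}

\begin{proof}
By Theorem \ref{unit-main}, its component in every direction converges to
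$\n(0,\frac12)$.  Apply the Cram\'er--Wold theorem.
\end{proof}

\end{document}
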